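\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fid}{\mathsf{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{A dimension-free relation between information scrambling and quantum Darwinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An environment can store what it learns about a quantum system in many redundant records, as in quantum Darwinism, or it can scramble that information. The sign of the tripartite mutual information $I_3(S:B:C)$ between the system and two fragments has been proposed as the test that separates these behaviors. We show that the decisive quantity is the distance of $I_3$ from its maximum. For every state, the fragments can be measured and prepared anew with fidelity at least $2e^{-\Gamma}-1$, where $\Gamma=I(S:BC)-I_3$. This is an approximate no-broadcasting theorem in which no dimension appears. If $I_3$ is within $\Delta$ of the system entropy, three separate observers can each predict a pure state of the system, with total error at most $16\Delta$, and their predictions nearly coincide. We then solve models with dephasing and exchange interactions. The exchange model has positive $I_3$ for every partition and a plateau of diverging redundancy, although its redundant fragments yield vanishing classical information. It also shows that both bounds are optimal up to constant factors.
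\end{abstract}

\maketitle

\section{Introduction}

Quantum Darwinism (QD) attributes the objectivity of the classical world to records that a system leaves in its environment~\cite{Zurek,BKZ}. Observers who intercept different fragments of the environment read these records and reach the same conclusion. The usual signature is a plateau in the mutual information between the system and a fragment, plotted against the fragment size. Mutual information also counts correlations that no measurement reveals, however, and this has led to stricter criteria such as spectrum broadcasting and strong QD~\cite{HKH,Le}.

What a plateau implies is well understood when it is exactly flat. The no-local-broadcasting theorem then makes the correlations classical~\cite{PHH,LuoSun}. Girolami \emph{et al.}\ showed that vanishing conditional mutual information gives maximal accessible information; for imperfect records they proved the implication from accessible information to the plateau~\cite{Girolami}. Hayashi and Zhao recently showed that $I(S:B|C)=I(S:C|B)=0$ yields a classical label common to $B$ and $C$~\cite{HZ}. Petz recovery on a plateau was studied in Ref.~\cite{Torvinen}.

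Approximate results are mainly of two kinds. Some assume that a good measurement exists, either through small discord~\cite{Touil} or through a given readout with small disturbance and disagreement~\cite{Gu}. Others need no such assumption and no plateau, but their trace-norm errors carry a power of the dimension of the system or of the fragment~\cite{BPH,QR}. A single small conditional mutual information controls entanglement under local measurements~\cite{BCY}, but it gives no dimension-free control in trace norm~\cite{CSW}. Such control has just been obtained for the conditional entanglement of mutual information~\cite{CEMI}, a different quantity that is optimized over extensions of both parties.

Scrambling, in contrast, hides information from local observers. A common diagnostic is a negative tripartite mutual information (TMI)~\cite{Hosur,Iyoda}. Its competition with QD has been examined in tree circuits~\cite{Ferte} and through partial information decompositions~\cite{Nico}. Tian, Zou, Li, and Shao~\cite{Tian} proposed that QD comes with positive TMI and its loss with negative TMI. Their evidence was two families of states and simulations of a collision model, in which they also saw the plateau sharpen as the TMI grew. This leaves the question of whether the TMI certifies classical records in an arbitrary state.

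In this paper we prove that it does, provided one uses the gap between the TMI and its largest possible value. A small gap implies that the fragments can be replaced by classical records (Theorem~\ref{thm:main}). When the TMI is close to the system entropy, these records identify pointer states on which the observers agree (Theorem~\ref{thm:pointer}). The errors are linear in the gap, with explicit constants. To our knowledge these are the first dimension-free approximate forms of the exact statements in Refs.~\cite{PHH,LuoSun,Girolami,HZ}. We then treat dephasing and exchange interactions. They show that neither the sign of the TMI nor its ratio to the system entropy can replace the gap.

\section{Relation between quantum Darwinism and information scrambling}

\subsection{The gap of the TMI}

All Hilbert spaces are finite dimensional and logarithms are natural. We write $H_A$ for the von Neumann entropy of $A$, $H(S|A)=H_{SA}-H_A$, and $I(S:A)=H_S-H(S|A)$. For an environment of $N$ ancillas, $\bar I(m)$ is the average of $I(S:A)$ over fragments of $m$ ancillas. The redundancy is $R_\delta=N/m_\delta$, where $m_\delta$ is the least $m\ge1$ with $\bar I(m)\ge(1-\delta)H_S$.

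For disjoint fragments $B$ and $C$ the TMI is
\begin{equation}
I_3(S:B:C)=I(S:B)+I(S:C)-I(S:BC).
\end{equation}
It has two natural upper bounds, $I(S:BC)$ and $H_S$. The gap to the first is
\begin{align}
\Gamma(B,C)&=I(S:BC)-I_3(S:B:C)\nonumber\\
&=I(S:B|C)+I(S:C|B)\ge0. \label{eq:Gamma}
\end{align}
For the second, let $D$ purify $SBC$. If the global state is pure, $D$ is the rest of the environment. Since $H(S|BC)=-H(S|D)$,
\begin{align}
\Delta&=H_S-I_3(S:B:C)\nonumber\\
&=H(S|B)+H(S|C)+H(S|D). \label{eq:Delta}
\end{align}
Any two terms on the right have a nonnegative sum by weak monotonicity, so $\Delta\ge0$.

Equation~(\ref{eq:Delta}) settles the easy direction. If each of $B$, $C$, $D$ has mutual information at least $(1-\delta)H_S$ with $S$, then $I_3\ge(1-3\delta)H_S$. Thus QD with $\delta<1/3$ excludes a negative TMI. Our concern is the opposite direction, from entropies to records.

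A measure-and-prepare (MP) channel has the form $\sigma\mapsto\sum_x\Tr(M_x\sigma)\,\sigma_x$, where $\{M_x\}$ is a positive operator-valued measure (POVM) and the $\sigma_x$ are states. We use the fidelity $\Fid(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1$, and all maps act as the identity on $S$. If an MP channel on $A$ nearly preserves $\rho_{SA}$, then the classical outcome $x$ carries essentially all that $A$ knows about $S$, and $\rho_{SA}$ is nearly separable. The best such fidelity is the measurement recoverability of Ref.~\cite{SW}.

We state the result for $R\ge2$ disjoint fragments $F_1,\dots,F_R$ with union $F$. Put
\begin{equation}
\epsilon_k=I(S:F)-I(S:F_k),\qquad \epsilon=\frac1R\sum_k\epsilon_k,
\end{equation}
and
\begin{equation}
\varphi=\frac{R\,e^{-2\epsilon}-1}{R-1}.
\end{equation}

\begin{theorem}\label{thm:main}
For every state $\tau$ of $F$ there are MP channels $\cE$ on $F$, $\cE_k$ on $F_k$, and $\cD_k$ from $F_k$ to $F$ with the following property. For every system $S$ and every state $\rho_{SF}$ with $\rho_F=\tau$,
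\begin{align}
\Fid\big(\rho_{SF},\cE(\rho_{SF})\big)&\ge\varphi,\label{eq:a}\\
\frac1R\sum_k\Fid\big(\rho_{SF_k},\cE_k(\rho_{SF_k})\big)&\ge\varphi,\label{eq:b}\\
\frac1R\sum_k\Fid\big(\rho_{SF},\cD_k(\rho_{SF_k})\big)&\ge\varphi-\frac{\epsilon}{2}.\label{eq:c}
\end{align}
For two fragments $B$ and $C$ one has $2\epsilon=\Gamma(B,C)$, so
\begin{equation}\label{eq:two}
\varphi=2e^{-\Gamma}-1\ge1-2\Gamma .
\end{equation}
\end{theorem}

Equation~(\ref{eq:b}) concerns observers who each measure their own fragment. Equation~(\ref{eq:c}) says that one observer's outcome suffices to rebuild the correlations of $S$ with all the fragments. The measurements depend on the state of the fragments alone. The global state may be mixed, and the plateau may have any height.

The theorem also applies to any channel that broadcasts a system $A$ to $R$ outputs with mean loss $\epsilon=I(S:A)-R^{-1}\sum_kI(S:F_k)$. Dilate the channel to an isometry and add the dilating system to $F_1$, which cannot increase the loss. Then apply $\cE$ and undo the isometry. This gives an MP channel on $A$ that preserves $\rho_{SA}$ with fidelity at least $\varphi$.

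\subsection{Proof of Theorem~\ref{thm:main}}

Recovering $F$ from each of its fragments gives an approximate cloner; cloners and recovery maps were combined earlier in Ref.~\cite{LW}. We iterate the cloner on a tree and measure the leaves. At each level a signal shrinks by a factor $\lambda$, while averaging over the branches reduces the measurement noise by $\sqrt R$. Signals with $R\lambda^2>1$ therefore outgrow that noise, however large the dimension makes it. This is the Kesten--Stigum second-moment argument for classical broadcasting on trees~\cite{KS}. Here we apply it to the operator $\rho_{SF}^{1/2}$.

We may assume that $\rho=\rho_{SF}$ has full rank. Otherwise, mix it with the maximally mixed state with weight $w$. The new marginal on $F$ depends only on $\tau$ and $w$. MP channels form a compact set, so the channels built for these marginals converge along a sequence $w\to0$ that does not depend on $\rho$. The inequalities pass to the limit by continuity.

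We use the inner product $\langle X,Y\rangle=\Tr X^\dagger Y$ and its norm $\|\cdot\|_2$. Adjoints of maps refer to this inner product. Let a channel $\cN$ send a full-rank reference state $\alpha$ to a full-rank state $\gamma$. Define
\begin{align}
\hat\cN(X)&=\gamma^{-1/4}\cN(\alpha^{1/4}X\alpha^{1/4})\gamma^{-1/4},\\
\cN_t(\sigma)&=\gamma^{it}\cN(\alpha^{-it}\sigma\alpha^{it})\gamma^{-it},\\
\overline{\cN}&=\int_{\mathbb R}\frac{2\,dt}{\cosh 2\pi t}\,\cN_t .
\end{align}
The last weight is a probability density, so $\overline\cN$ is a channel, and it is MP if $\cN$ is. The hat of a composition is the composition of the hats. The Petz map~\cite{Petz} of $\cN$ is the channel
\begin{equation}
\sigma\mapsto\alpha^{1/2}\cN^\dagger(\gamma^{-1/2}\sigma\gamma^{-1/2})\alpha^{1/2}.
\end{equation}
It sends $\gamma$ to $\alpha$, and its hat is $\hat\cN^\dagger$. The definitions also give
\begin{equation}\label{eq:dual}
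\cN^\dagger(\gamma^{-1/4}X\gamma^{-1/4})=\alpha^{-1/4}\hat\cN^\dagger(X)\alpha^{-1/4}.
\end{equation}

The first two lemmas use the interpolation methods of recovery theory~\cite{JRSWW,SBT}; closely related bounds on square roots of states appear in Ref.~\cite{JL}. Parts (i) and (iii) below are standard.

\begin{lemma}\label{lem:fid}
(i) $\|\hat\cN(X)\|_2\le\|X\|_2$ for all $X$.

(ii) For any state $\sigma$ of $S$ and the input, and any state $\omega$ of $S$ and the output,
\begin{equation}
\Fid\big(\omega,\overline\cN(\sigma)\big)\ge\big\langle\omega^{1/2},\hat\cN(\sigma^{1/2})\big\rangle .
\end{equation}

(iii) Let a state $\omega_{12}$ have full-rank marginals $\omega_1,\omega_2$. Let $Y_j=\omega_j^{-1/4}X_j\omega_j^{-1/4}$ with $X_j$ Hermitian. Then $\Tr[\omega_{12}(Y_1\otimes Y_2)]\le\|X_1\|_2\|X_2\|_2$.
\end{lemma}

\begin{pf}
The map $\Phi(Y)=\gamma^{-1/2}\cN(\alpha^{1/2}Y\alpha^{1/2})\gamma^{-1/2}$ is unital and completely positive. The function
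\begin{equation}
K_X(z)=\gamma^{z}\,\Phi(\alpha^{-z}X\alpha^{z-1/2})\,\gamma^{1/2-z}
\end{equation}
is analytic and bounded on the strip $0\le\mathrm{Re}\,z\le1/2$. It satisfies $K_X(1/4)=\hat\cN(X)$ and $K_X(z)^\dagger=K_{X^\dagger}(1/2-\bar z)$. The Schwarz inequality $\Phi(Y)\Phi(Y)^\dagger\le\Phi(YY^\dagger)$ gives
\begin{equation}\label{eq:KK}
K_X(\tfrac12+it)K_X(\tfrac12+it)^\dagger\le\cN_t(XX^\dagger).
\end{equation}
Taking the trace and using the symmetry, we get $\|K_X\|_2\le\|X\|_2$ on both boundary lines. The three-lines theorem proves (i).

For (ii), take $X=\sigma^{1/2}$ and $v(z)=\mathrm{Re}\Tr[\omega^{1/2}K_X(z)]$. This bounded harmonic function obeys $v(it)=v(1/2+it)$. The Poisson formula for the strip therefore reads
\begin{equation}
v(\tfrac14)=\int_{\mathbb R}\frac{2\,dt}{\cosh2\pi t}\,v(\tfrac12+it).
\end{equation}
By Eq.~(\ref{eq:KK}), $K_X(1/2+it)$ equals $\cN_t(\sigma)^{1/2}$ times a contraction on the right. Hence $v(1/2+it)\le\Fid(\omega,\cN_t(\sigma))$. Concavity of the fidelity gives (ii).

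For (iii), let $\cN(\sigma)=\Tr_2[\omega_{12}(1\otimes\omega_2^{-1/2}\sigma^{\mathsf T}\omega_2^{-1/2})]$, where $\mathsf T$ is the transpose. This map is trace preserving, and it is completely positive by Choi's theorem. It sends $\omega_2^{\mathsf T}$ to $\omega_1$. The quantity to be bounded equals $\langle X_1,\hat\cN(X_2^{\mathsf T})\rangle$, so (i) applies.
\end{pf}

From now on the reference states are $\tau$ on $F$ and its marginals $\tau_k$ on $F_k$. Let $\beta(t)=\frac\pi2(1+\cosh\pi t)^{-1}$, which is a probability density. Define a channel on $F$ by
\begin{align}
\cQ(\sigma)&=\int_{\mathbb R}dt\,\beta(t)\,U_t\sigma U_t^\dagger,\nonumber\\
U_t&=(\tau_1\otimes\cdots\otimes\tau_R)^{-it/4}\,\tau^{it/4}.
\end{align}
Let $\cQ_k$ be $\cQ$ followed by discarding all fragments except $F_k$. Then $\cQ_k(\tau)=\tau_k$. We write $Q_k=\hat\cQ_k$ and $\rho_k=\rho_{SF_k}$, and we denote the Petz map of $\cQ_k$ by $\cP_k$.

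\begin{lemma}\label{lem:ent}
$\langle\rho_k^{1/2},Q_k\rho^{1/2}\rangle\ge e^{-\epsilon_k/2}$.
\end{lemma}

\begin{pf}
With $z=(1+it)/4$, the left side equals
\begin{equation}\label{eq:int}
\int_{\mathbb R}dt\,\beta(t)\,\big\|\rho_k^{z}\,\tau_k^{-z}\,\tau^{z}\rho^{z}\big\|_2^2 .
\end{equation}
The multivariate Golden--Thompson inequality~\cite{SBT} states that, for Hermitian $A_j$,
\begin{equation}
\ln\big\|e^{\sum_jA_j}\big\|_2\le\int_{\mathbb R}dt\,\beta(t)\ln\Big\|\prod_je^{(1+it)A_j}\Big\|_2 .
\end{equation}
Apply it to $\frac14\ln\rho_k$, $-\frac14\ln\tau_k$, $\frac14\ln\tau$, and $\frac14\ln\rho$. Together with Jensen's inequality, it bounds Eq.~(\ref{eq:int}) from below by $\Tr e^{\ln\rho-L/2}$, where
\begin{equation}
L=\ln\rho-\ln\tau-\ln\rho_k+\ln\tau_k .
\end{equation}
The Peierls--Bogoliubov inequality gives $\Tr e^{\ln\rho-L/2}\ge e^{-\Tr(\rho L)/2}$. Finally, $\Tr(\rho L)=H(S|F_k)-H(S|F)=\epsilon_k$.
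\end{pf}

The next lemma constructs the measurement. On operators of $F$ define
\begin{equation}
T=\frac1R\sum_kQ_k^\dagger Q_k .
\end{equation}
By Lemma~\ref{lem:fid}(i), $0\le T\le1$. Put
\begin{equation}
g(\lambda)=\frac{R\lambda^2-1}{(R-1)\lambda}\quad\text{if }R\lambda^2>1,
\end{equation}
and $g(\lambda)=0$ otherwise.

\begin{lemma}\label{lem:tree}
There is an MP channel $\cG$ on $F$, depending only on $\tau$, such that $\cG(\tau)=\tau$ and $G=\hat\cG$ is self-adjoint with $G\ge g(T)$.
\end{lemma}

\begin{pf}
Since $T$ preserves Hermiticity, it has an orthonormal basis of Hermitian eigenvectors $X_a$, with eigenvalues $\lambda_a$. We keep only the indices with $R\lambda_a^2>1$. Set $\Lambda=\mathrm{diag}(\lambda_a)$ and $Y_a=\tau^{-1/4}X_a\tau^{-1/4}$.

Consider the cloner
\begin{equation}
\mathcal C=(\cP_1\otimes\cdots\otimes\cP_R)\circ\cQ
\end{equation}
from $F$ to $R$ copies of $F$. Its $k$th marginal is $\cP_k\cQ_k$, which fixes $\tau$. Equation~(\ref{eq:dual}) gives
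\begin{equation}\label{eq:eig}
\sum_k(\cP_k\cQ_k)^\dagger(Y_a)=R\lambda_aY_a .
\end{equation}

Call a finite POVM $\{M_x\}$ with real functions $f_a$ an unbiased scheme if $\sum_xf_a(x)M_x=Y_a$ for all $a$. Its second-moment matrix is
\begin{equation}
V_{ab}=\sum_xp_xf_a(x)f_b(x),\qquad p_x=\Tr(\tau M_x).
\end{equation}
Any informationally complete POVM provides such a scheme. Call it scheme $0$, with matrix $V_0$. We need no bound on $V_0$.

To obtain scheme $n+1$, apply $\mathcal C$ and run scheme $n$ on each output. From the outcomes $x_1,\dots,x_R$, report
\begin{equation}\label{eq:rec}
f_a^{(n+1)}=\frac1{R\lambda_a}\sum_kf_a^{(n)}(x_k).
\end{equation}
This scheme is unbiased by Eq.~(\ref{eq:eig}).

To bound its second moments, take a real vector $u$. Write $X_u=\sum_au_aX_a$, and define $Y_u$ and $f_u$ in the same way. On input $\tau$, each $f^{(n)}_u(x_k)^2$ has mean $u^{\mathsf T}V_nu$. For $k\ne l$, unbiasedness shows that $f^{(n)}_u(x_k)f^{(n)}_u(x_l)$ has mean
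\begin{multline}
\Tr\big[\cQ(\tau)\big(\cP_k^\dagger(Y_u)\otimes\cP_l^\dagger(Y_u)\big)\big]\\
\le\|Q_kX_u\|_2\,\|Q_lX_u\|_2 .
\end{multline}
Here we used Lemma~\ref{lem:fid}(iii) and $\cP_k^\dagger(Y_u)=\tau_k^{-1/4}(Q_kX_u)\tau_k^{-1/4}$. The sum of these bounds over ordered pairs $k\ne l$ is at most
\begin{equation}
(R-1)\sum_k\|Q_kX_u\|_2^2=R(R-1)\,u^{\mathsf T}\Lambda u .
\end{equation}
Equation~(\ref{eq:rec}) thus yields the matrix inequality
\begin{equation}
R\,\Lambda V_{n+1}\Lambda\le V_n+(R-1)\Lambda .
\end{equation}
The matrix $V_*=g(\Lambda)^{-1}$ satisfies $R\Lambda V_*\Lambda=V_*+(R-1)\Lambda$. Subtracting and iterating, we find
\begin{equation}\label{eq:conv}
V_n-V_*\le(\sqrt R\Lambda)^{-n}(V_0-V_*)(\sqrt R\Lambda)^{-n}.
\end{equation}
The right side tends to zero. This step removes the dependence on dimension, which enters only through $V_0$.

With the nonzero POVM elements of scheme $n$, define
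\begin{equation}
\cG_n(\sigma)=\sum_x\Tr(M_x\sigma)\,\frac{\tau^{1/2}M_x\tau^{1/2}}{p_x}.
\end{equation}
This MP channel fixes $\tau$, and $\hat\cG_n$ is self-adjoint. For Hermitian $X$ put $q_x=\Tr(M_x\tau^{1/4}X\tau^{1/4})$ and $c_a=\langle X_a,X\rangle$. Unbiasedness gives $\sum_xq_xf^{(n)}_a(x)=c_a$. Since $q^2/p\ge2qf-pf^2$ for real $f$,
\begin{equation}
\langle X,\hat\cG_nX\rangle=\sum_x\frac{q_x^2}{p_x}\ge2u^{\mathsf T}c-u^{\mathsf T}V_nu .
\end{equation}
Choose $u=g(\Lambda)c$, and let $\cG$ be a limit point of the $\cG_n$. By Eq.~(\ref{eq:conv}),
\begin{equation}
\langle X,GX\rangle\ge c^{\mathsf T}g(\Lambda)c=\langle X,g(T)X\rangle .
\end{equation}
Both maps are self-adjoint and preserve Hermiticity, so the inequality extends to all $X$.
\end{pf}

We can now prove the theorem. The inequalities $g(T)\le G\le1$ remain true after tensoring with the identity map on operators of $S$. Define
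\begin{align}
X&=\rho^{1/2},\qquad X'=R^{-1/2}\bigoplus_k\rho_k^{1/2},\nonumber\\
W(Y)&=R^{-1/2}\bigoplus_kQ_kY .
\end{align}
Then $X$ and $X'$ are unit vectors and $T=W^\dagger W$. Put $T'=WW^\dagger$ and
\begin{equation}
Z=W^\dagger X'=\frac1R\sum_kQ_k^\dagger\rho_k^{1/2},\qquad\|Z\|_2\le1 .
\end{equation}
Lemma~\ref{lem:ent} and convexity of the exponential give
\begin{equation}
\langle X',WX\rangle=\langle Z,X\rangle\ge e^{-\epsilon/2}.
\end{equation}
By the Cauchy--Schwarz inequality, $\langle X,TX\rangle$ and $\langle X',T'X'\rangle$ are at least $e^{-\epsilon}$. A second application shows that $\langle X,T^2X\rangle$ and $\langle X',T'^2X'\rangle$ are at least $e^{-2\epsilon}$. On $[0,1]$ we have
\begin{equation}
g(\lambda)\ge\lambda g(\lambda)\ge\frac{R\lambda^2-1}{R-1}.
\end{equation}
Since $Wg(T)W^\dagger=T'g(T')$, it follows that
\begin{equation}\label{eq:key}
\langle X,GX\rangle\ge\varphi,\qquad\langle Z,GZ\rangle\ge\varphi .
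\end{equation}

Take the MP channels
\begin{equation}
\cE=\overline{\cG},\qquad\cE_k=\overline{\cQ_k\cG\cP_k},\qquad\cD_k=\overline{\cG\cP_k},
\end{equation}
and apply Lemma~\ref{lem:fid}(ii) to each. Equation~(\ref{eq:a}) follows at once from Eq.~(\ref{eq:key}). The left side of Eq.~(\ref{eq:b}) is at least
\begin{equation}
\frac1R\sum_k\langle Q_k^\dagger\rho_k^{1/2},GQ_k^\dagger\rho_k^{1/2}\rangle\ge\langle Z,GZ\rangle\ge\varphi,
\end{equation}
because the quadratic form of $G\ge0$ is convex. The left side of Eq.~(\ref{eq:c}) is at least
\begin{align}
\langle X,GZ\rangle&=\langle X,Z\rangle-\langle X,(1-G)Z\rangle\nonumber\\
&\ge e^{-\epsilon/2}-(1-\varphi)\ge\varphi-\epsilon/2 .
\end{align}
The second line uses Eq.~(\ref{eq:key}) and the Cauchy--Schwarz inequality for the form $1-G\ge0$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Pointer states and redundancy}

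We next ask what the records say about the system. An observer measures a fragment $A$ and, on outcome $x$, predicts that $S$ is in a pure state $\phi_x=|\phi_x\rangle\langle\phi_x|$. The least probability that a test of this prediction fails is
\begin{equation}
\eta_A=1-\max_{\{M_x,\phi_x\}}\sum_x\Tr[\rho_{SA}(\phi_x\otimes M_x)] .
\end{equation}
The information accessible by measuring $A$ is
\begin{equation}
\chi(S:A)=H_S-\min_{\{M_x\}}\sum_xp_xH(\rho_{S|x}),
\end{equation}
where $\rho_{S|x}$ is the state of $S$ given $x$. Let $h$ be the binary entropy and $d_S\ge2$ the dimension of $S$, and put $s(\eta)=h(\eta)+\eta\ln(d_S-1)$.

\begin{theorem}\label{thm:pointer}
For every pure state of $SBCD$, the gap $\Delta=H_S-I_3(S:B:C)$ obeys
\begin{equation}\label{eq:pointer}
\frac1{16}\sum_{A=B,C,D}\eta_A\le\Delta\le\sum_{A=B,C,D}s(\eta_A).
\end{equation}
Moreover, $\chi(S:A)\ge H_S-s(\eta_A)$. The optimal predictions $\phi_x$ and $\phi'_y$ of any two of the three observers satisfy
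\begin{equation}\label{eq:agree}
\mathbb E\,|\langle\phi_x|\phi'_y\rangle|\ge1-16\Delta,
\end{equation}
where the mean is over their joint outcomes.
\end{theorem}

\begin{pf}
Equation~(\ref{eq:Delta}) is symmetric in $B$, $C$, $D$, and $I(S:CD)=H_S+H(S|B)$. Hence $\Gamma(C,D)=\Delta+H(S|B)$. By Eqs.~(\ref{eq:a}) and (\ref{eq:two}), $\rho_{SCD}$ has fidelity $\Fid\ge1-2\Gamma(C,D)$ with a separable state $\sum_xr_x\,\phi_x\otimes\xi_x$. Here $\phi_x$ and $\xi_x$ are pure states of $S$ and $CD$.

As in Ref.~\cite{SKB}, we purify this state to
\begin{equation}
|\Xi\rangle=\sum_x\sqrt{r_x}\,|\phi_x\rangle_S|x\rangle_{B'}|\xi_x\rangle_{CD},
\end{equation}
adding terms of zero weight so that $\dim B'\ge\dim B$. Uhlmann's theorem gives an isometry $U$ from $B$ to $B'$ after which the actual state has overlap $\Fid$ with $|\Xi\rangle$. The projector $\sum_x\phi_x\otimes|x\rangle\langle x|$ fixes $|\Xi\rangle$. The POVM $M_x=U^\dagger|x\rangle\langle x|U$ therefore succeeds with probability at least $\Fid^2$, and
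\begin{equation}
\eta_B\le2(1-\Fid)\le4\,[\Delta+H(S|B)] .
\end{equation}
Adding the same bounds for $C$ and $D$ gives the left inequality in Eq.~(\ref{eq:pointer}).

A state of $S$ with weight $1-\eta$ on some unit vector has entropy at most $s(\eta)$, and $s$ is concave. For the optimal POVM, data processing then gives
\begin{equation}
H(S|A)\le\sum_xp_xH(\rho_{S|x})\le s(\eta_A).
\end{equation}
This proves the right inequality and the bound on $\chi$.

Finally, the operator $\phi_x+\phi'_y$ has norm $1+|\langle\phi_x|\phi'_y\rangle|$. Evaluate it in the state of $S$ given both outcomes, and average. For the observers of $B$ and $C$ this gives $2-\eta_B-\eta_C\le1+\mathbb E|\langle\phi_x|\phi'_y\rangle|$, which implies Eq.~(\ref{eq:agree}).
\end{pf}

A nearly maximal TMI thus forces shared pointer records in any dimension, and at fixed $d_S$ the two properties are equivalent. The pointer states need not be orthogonal. This cannot be improved, since $\sum_x\sqrt{r_x}|\phi_x\rangle|x\rangle|x\rangle|x\rangle$ has $\Delta=0$ for any choice of the $\phi_x$.

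Theorem~\ref{thm:main} also tells us when the usual redundancy can be trusted.

\begin{corollary}\label{cor}
Let $R_\delta\ge4$ and $n=\lfloor\log_2R_\delta\rfloor-1$. There is a size $m$ with $m_\delta\le m\le N/4$ for which the fragments $A$ of $m$ ancillas admit MP channels preserving $\rho_{SA}$ with average fidelity at least $1-4\delta H_S/n$.
\end{corollary}

\begin{pf}
Weak monotonicity gives $\bar I(m)\le H_S$ for $m\le N/2$. So $\bar I$ grows by at most $\delta H_S$ over the $n$ doublings from $m_\delta$ to $2^nm_\delta\le N/2$. For one of them, $\bar I(2m)-\bar I(m)\le\delta H_S/n$. The average of $\Gamma$ over disjoint pairs of fragments of size $m$ is twice this difference. Now apply Eqs.~(\ref{eq:b}) and (\ref{eq:two}).
\end{pf}

A plateau therefore certifies classical correlations when $\ln R_\delta\gg\delta H_S$. We show below that it need not do so when $\ln R_\delta\simeq\delta H_S$.

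\section{Model}

We consider a system $S$ coupled to ancillas $E_1,\dots,E_N$ that do not interact with one another. A collision with $E_k$ is the unitary $\exp(-iH_{S,E_k}t)$. The environment is split into three nonempty parts $B$, $C$, $D$.

The first case is the qubit dephasing model of Ref.~\cite{Tian},
\begin{equation}
H_{S,E_k}=J\,\sigma^z_S\otimes\sigma^z_{E_k}.
\end{equation}
The pair $SE_1$ starts in $(|00\rangle-|11\rangle)/\sqrt2$, and the other ancillas start in $(|0\rangle+|1\rangle)/\sqrt2$. Each ancilla collides once. Free $\sigma^z$ terms commute with the interaction and change no entropy.

In the second case the system and the ancillas have $d$ levels, $N=d-1$, and
\begin{equation}
H_{S,E_k}=J\,P_{S,E_k},\qquad J>0,
\end{equation}
where $P_{S,E_k}$ swaps the two sites. For qubits this is the isotropic Heisenberg exchange, up to constants. We study the totally antisymmetric state
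\begin{equation}
|\Omega\rangle=\frac1{\sqrt{d!}}\sum_\pi\mathrm{sgn}(\pi)\,|\pi(1),\dots,\pi(d)\rangle,
\end{equation}
where $\pi$ runs over permutations. It is the unique ground state of $\sum_kH_{S,E_k}$ and is stationary under every collision. Antisymmetric states are a familiar source of counterexamples in entanglement theory~\cite{CSW}, and their cloning was studied in Ref.~\cite{LW}.

\section{Results}

\subsection{Dephasing channel}

After the collisions the state has two branches of equal weight, each a product over the ancillas. The squared overlap between the two states of $E_k$ is $q_1=0$ for $k=1$ and $q_k=\cos^22Jt$ for $k\ge2$. For a set $A$ of ancillas let $q_A=\prod_{k\in A}q_k$. As usual for branching states~\cite{BKZ}, $\rho_A$ has eigenvalues $(1\pm\sqrt{q_A})/2$. Expanding the binary entropy gives
\begin{equation}
H_A=\sum_{n\ge1}\frac{1-q_A^n}{2n(2n-1)} .
\end{equation}
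Purity of the global state implies
\begin{align}
I_3={}&H_B+H_C+H_D+H_{BCD}\nonumber\\
&-H_{BC}-H_{BD}-H_{CD},
\end{align}
and therefore
\begin{equation}\label{eq:deph}
I_3=\sum_{n\ge1}\frac{(1-q_B^n)(1-q_C^n)(1-q_D^n)}{2n(2n-1)} .
\end{equation}
Since $H_S=\ln2$, we obtain $\Delta\le(q_B+q_C+q_D)\ln2$. When $\sin2Jt\ne0$, the gap closes exponentially in the size of the smallest part, and Theorem~\ref{thm:pointer} certifies the records.

Equation~(\ref{eq:deph}) is strictly positive for every partition whenever $\sin2Jt\ne0$. Yet as $t\to0$ only $E_1$ is correlated with $S$, and $\bar I(m)$ tends to the straight line $2H_Sm/N$. So the plateau can disappear without the TMI turning negative. This accounts for the small positive values that accompany nearly linear profiles in Ref.~\cite{Tian}.

\subsection{Exchange interaction}

In $|\Omega\rangle$, any $m$ sites are maximally mixed on their antisymmetric subspace and have entropy $\ln\binom dm$. Thus $H_S=\ln d$, and every fragment $A$ of $m$ ancillas has
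\begin{equation}\label{eq:Im}
I(S:A)=\ln d-\ln\frac{d-m}{m+1}.
\end{equation}
As $d\to\infty$, the ratio $\bar I/H_S$ tends to one at every fixed fraction $0<m/N<1$. For fixed $0<\delta<1$, Eq.~(\ref{eq:Im}) gives $m_\delta\sim d^{1-\delta}$ and $R_\delta\sim d^{\delta}$.

For parts of sizes $b$, $c$, $e$, Eq.~(\ref{eq:Delta}) gives
\begin{equation}
I_3=\ln\frac{(1+b+c+e)(1+b)(1+c)(1+e)}{(1+b+c)(1+b+e)(1+c+e)} .
\end{equation}
The numerator exceeds the denominator by $bce\,(2+b+c+e)$, so the TMI is positive for every partition. For three parts of equal size $m$,
\begin{equation}\label{eq:thirds}
\Delta=3\ln\frac{2m+1}{m+1}<3\ln2,
\end{equation}
and $I_3/H_S\to1$. By the usual criteria this state is Darwinistic and unscrambled.

Its small fragments nevertheless hold almost no readable information. By the Pauli principle, a state supported on the antisymmetric subspace of $n$ sites has one-site marginals bounded by $1/n$. After any measurement on $A$, the other $d-m$ sites are still antisymmetric. Hence $\rho_{S|x}\le1/(d-m)$ for every outcome, and
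\begin{equation}\label{eq:chi}
\chi(S:A)=\ln\frac d{d-m},\qquad\eta_A=1-\frac1{d-m}.
\end{equation}
Both values are attained by measuring in the computational basis. At $m=m_\delta$ the accessible information is asymptotically $d^{-\delta}$. It vanishes while the redundancy diverges.

The state $\rho_{SA}$ is also far from separable. It is supported on the antisymmetric subspace of $SA$, with projector $\Pi$. For a unit vector $\zeta$ in that subspace, the Pauli bound gives $|\langle\zeta|\phi\otimes\xi\rangle|^2\le1/(m+1)$ for all unit product vectors. Every separable $\sigma$ thus satisfies
\begin{equation}\label{eq:sep}
\Fid(\rho_{SA},\sigma)^2\le\Tr(\Pi\sigma)\le\frac1{m+1}.
\end{equation}
Here $\ln R_\delta=\delta H_S+o(1)$, so the condition found after Corollary~\ref{cor} has the right order. Both terms of Eq.~(\ref{eq:Gamma}) are also needed. If $B$ holds half of the ancillas and $C$ holds one, then $I(S:C|B)\to0$, while Eq.~(\ref{eq:sep}) sends the fidelity with separable states to zero.

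To test our bounds at small gaps, give each site an extra level $|0\rangle$ and consider
\begin{equation}
|\Omega_p\rangle=\sqrt{1-p}\,|0\rangle^{\otimes d}+\sqrt p\,|\Omega\rangle .
\end{equation}
The reduced state of every nonempty proper subset of sites is an orthogonal mixture of the two branches. For $1\le m\le d-2$, the conditional entropy $H(S|A)$ is therefore $p$ times its value in $|\Omega\rangle$.

Take $R$ fragments of $m$ ancillas each, and $p>0$. For $d$ large enough,
\begin{equation}
\epsilon=p\ln\frac{(Rm+1)(d-m)}{(m+1)(d-Rm)}<p\ln R .
\end{equation}
An MP channel on a fragment produces a separable state $\sigma$ in which $S$ has weight $p$ outside $|0\rangle$. The argument for Eq.~(\ref{eq:sep}) then gives $\Tr(\Pi\sigma)\le p/(m+1)$. Measuring the orthogonal projectors $|0\rangle\langle0|_S$ and $\Pi$ shows that
\begin{equation}
\Fid\le1-p+\frac p{\sqrt{m+1}} .
\end{equation}
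The same bound holds for the union of the fragments.

Letting $m$ grow, we see that no nonincreasing dimension-free bound in Eqs.~(\ref{eq:a}) and (\ref{eq:b}) can exceed $1-\epsilon/\ln R$ for $\epsilon\le\ln R$. For two fragments, the coefficient $2$ in $1-2\Gamma$ thus cannot be lowered below $1/(2\ln2)\approx0.72$. For general $R$, our bound is positive when $\epsilon<\frac12\ln R$, and no positive bound exists at $\epsilon=\ln R$.

Finally, split the environment of $|\Omega_p\rangle$ into three equal parts. Equations~(\ref{eq:thirds}) and (\ref{eq:chi}) give $\Delta<3p\ln2$ and $\eta_A\ge2mp/(2m+1)$. So the linear bound $\sum_A\eta_A\le16\Delta$ is optimal up to its constant, which must be at least $1/\ln2$. Concavity of the entropy also gives $H_S-\chi(S:A)\ge p\ln(2m+1)$. The missing accessible information can thus be of order $\Delta\ln d$. This is why our dimension-free statements concern fidelities and error probabilities.

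\section{Conclusions}

We have shown that the TMI certifies classical records through its distance from the maximum. Within $\Gamma$ of $I(S:BC)$, two fragments can be replaced by measurement outcomes at a cost of at most $2\Gamma$ in fidelity. Within $\Delta$ of $H_S$, three observers identify nearly the same pure state of the system, with total error at most $16\Delta$. Neither statement assumes anything about the dynamics or depends on a dimension, and both need only entropies as input.

The two models show that weaker tests fail. With dephasing, the plateau can disappear while the TMI stays positive. With exchange, a positive TMI, a ratio $I_3/H_S$ near one, and a diverging redundancy coexist with vanishing accessible information in the redundant fragments.

Two questions remain open. We have located the largest loss $\epsilon$ that still forces a nonzero dimension-free fidelity only between $\frac12\ln R$ and $\ln R$. Our measurements are also defined as limits of deep cloning trees, and we do not know when they can be implemented efficiently.

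\end{document}
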